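\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Birational arithmetic finiteness of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

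\begin{document}

\begin{abstract}
We prove a birational form of the Shafarevich conjecture for all 105 families of smooth Fano threefolds. Given a number field $K$ and a finite set of places $S$, the Fano threefolds over $K$ with good reduction outside $S$ fall into finitely many birational classes over a single finite extension of $K$. In particular, the geometrically rational ones all become rational over one number field. We also show that the intermediate Jacobian determines the birational class of a complex Fano threefold up to finitely many choices, and deduce a cohomological finiteness theorem over finitely generated fields.
\end{abstract}

\maketitle

\section{Introduction}

The Shafarevich problem asks whether varieties of a given type over a number field are finite in number once their places of bad reduction are prescribed. Faltings \cite{Fal} answered it for curves and polarized abelian varieties. Javanpeykar and Loughran \cite{JL17,JL18} took it up for Fano threefolds, which form 105 deformation families. Their work and that of Licht \cite{Lic} give finiteness in Picard rank one when the index is at least $2$ or the genus is at most $5$. Ito, Kanemitsu, Takamatsu and Tanaka added the family of genus $7$ in \cite{IKTT}, and studied threefolds of genus $12$ with infinite automorphism group in \cite{IKTT2}.

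Finiteness cannot hold for all Fano threefolds \cite{JL18}. For example, the lines on a fixed intersection of two quadrics in $\P^5$ are parametrized by an abelian surface, and blowing up a line creates no new bad places. The threefolds obtained in this way are, however, birational to each other. We show that in every family the failure of finiteness is confined to finitely many birational classes. Our results are the following.
\begin{itemize}
\item (Birational Shafarevich conjecture) Fano threefolds with good reduction outside $S$ lie in finitely many birational classes over a fixed number field (Theorem \ref{thm:main}).
\item (Birational Torelli theorem) Only finitely many birational classes contain a complex Fano threefold with a given intermediate Jacobian (Theorem \ref{thm:torelli}).
\item (Cohomological finiteness) For birational classes over the algebraic closure, it is enough that $H^3$ be unramified (Corollary \ref{cor:cohom}).
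\end{itemize}

\subsection{Birational Shafarevich conjecture for Fano threefolds}

A \emph{Fano threefold} is a smooth projective threefold $X$ with $-K_X$ ample. If $X$ is defined over a number field $K$, it has \emph{good reduction} at a finite place $v$ when it has a smooth projective model with relatively ample anti-canonical class over the completed local ring $\cO_v$.

\begin{thm}[Birational Shafarevich conjecture]\label{thm:main}
Let $K$ be a number field and $S$ a finite set of places. There is a finite extension $K'/K$ such that the varieties $X_{K'}$, where $X$ runs over all Fano threefolds over $K$ with good reduction outside $S$, lie in finitely many $K'$-birational classes.
\end{thm}

No condition is imposed on the Picard rank, the index or the degree. The point of the statement is that $K'$ does not depend on $X$. It therefore has content for the geometrically rational families as well.

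\begin{cor}\label{cor:uniform}
The field $K'$ can be chosen so that every $X$ as above has a $K'$-point, and is $K'$-rational (resp.\ $K'$-unirational) whenever it is geometrically rational (resp.\ geometrically unirational).
\end{cor}

\subsection{Birational Torelli theorem and cohomological finiteness}

We write $J(X)$ for the principally polarized intermediate Jacobian of $X$.

\begin{thm}[Birational Torelli theorem up to finite ambiguity]\label{thm:torelli}
Let $J$ be a principally polarized complex abelian variety. The complex Fano threefolds $X$ with $J(X)\simeq J$ lie in finitely many birational classes.
\end{thm}

\begin{cor}[Cohomological finiteness]\label{cor:cohom}
Let $R$ be a finitely generated normal domain with fraction field $K$ of characteristic $0$, and let $\ell$ be a prime invertible in $R$. The Fano threefolds $X$ over $K$ for which $H^3(X_{\overline K},\Q_\ell)$ is unramified at all height one primes of $R$ lie in finitely many $\overline K$-birational classes.
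\end{cor}

\begin{rem}
In Corollary \ref{cor:cohom} one cannot replace $\overline K$ by a finite extension. Severi--Brauer threefolds over $\Q$ have $H^3=0$, and no number field splits all of them.
\end{rem}

\subsection{Relation to earlier work}

Combining intermediate Jacobians with Faltings's theorem is the strategy of \cite{JL17,JL18,Lic,IKTT}. It gives finiteness when the period map has finite fibers. We verify this condition for four families of higher Picard rank by the Koszul method of Green \cite{Gre}.

The remaining families have positive-dimensional period fibers or infinite automorphism groups. We treat them by attaching to $X$ auxiliary objects which inherit good reduction and which determine $X$ birationally over the ground field. In genus $6$ this object is a double cover of $\P^5$. Proposition \ref{prop:gm} refines the birationality of period partners, due to Debarre--Kuznetsov \cite{DK1}, by keeping track of a quadratic twist. In genus $8$ we use the classical Pfaffian cubic. In genus $9$, $10$ and $12$ we use the rationality criteria of Kuznetsov--Prokhorov \cite{KP}. The Chevalley--Weil theorem for stacks, which we use throughout, is developed in \cite{JL21}.

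\subsection*{Organization of this paper}

Section \ref{sec:integral} sets up integral points on stacks. Section \ref{sec:torelli} deals with the families whose period maps have finite fibers, Section \ref{sec:six} with genus $6$ and $8$, and Section \ref{sec:rational} with the remaining primitive families. The main results are proved in Section \ref{sec:proof}. Section \ref{sec:remarks} records what we do not prove.

\subsection*{Notations and terminology}

The space $\P(V)$ parametrizes lines in $V$. The Fano threefolds of geometric Picard rank one are the forms of $\P^3$, of the quadric $Q^3$, of the del Pezzo threefolds of degree $1,\dots,5$, and of the prime Fano threefolds of genus $g\in\{2,\dots,10,12\}$. The other families carry their Mori--Mukai numbers \cite{MM81}. A Fano threefold is \emph{primitive} if, over the algebraic closure, it is not the blow-up of a Fano threefold along a smooth curve. By \cite{MM81,MM83} this depends only on the family, and the primitive families of Picard rank at least $2$ are
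\begin{center}
2-2, 2-6, 2-8, 2-18, 2-24, 2-32, 2-34, 2-35, 2-36, 3-1, 3-2, 3-27, 3-31.
\end{center}

\section{Integral points on the moduli stack}\label{sec:integral}

\subsection{Integral sets}

In this section $K$ is a number field, and stacks over $K$ are algebraic and of finite presentation.

\begin{defn}
A set $\Omega$ of $K$-points of a stack $\cM$ is \emph{integral} if there are a finite set of places $S$ and a finitely presented model of $\cM$ over $\cO_{K,S}$ such that every $x\in\Omega$ extends to an $\cO_v$-point for every $v\notin S$.
\end{defn}

An assertion holds \emph{after extension} if it holds once $K$ is replaced by a finite extension. This extension may depend on $\Omega$, but not on the individual point $x\in\Omega$.

\begin{lem}\label{lem:integral}
Let $\Omega$ be an integral set on $\cM$.
\begin{enumerate}
\item The set $\Omega$ remains integral over finite extensions of $K$, and on any closed substack containing it. Its image under any morphism of stacks is integral.
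\item Let $\cM'\to\cM$ be finite, \'etale and surjective. After extension, $\Omega$ lifts to an integral set on $\cM'$.
\item Let $P\to\cM$ be a Severi--Brauer scheme. After extension, $P_x$ is a projective space for all $x\in\Omega$.
\item Let $P\to\cM$ be smooth and proper, with a relatively ample line bundle $L$, and suppose that its geometric fibers are abelian varieties. After extension, $P_x(K)\neq\emptyset$ for all $x\in\Omega$.
\item Suppose that all geometric points of $\cM$ have finite automorphism groups, and that $\Omega$ meets finitely many isomorphism classes over $\overline K$. After extension, $\Omega$ meets finitely many isomorphism classes over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
All the data extend to models once $S$ is enlarged.

(1) An $\cO_v$-point whose generic point lies in a closed substack factors through the closure of that substack in the model. The other assertions follow by spreading out.

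(2) The fibers over points of $\Omega$ are finite \'etale $K$-schemes of bounded degree, unramified outside $S$. By the Hermite--Minkowski theorem one number field splits all of them. The lifts are integral because the cover is finite.

(3) The Brauer classes of the $P_x$ have bounded order and are unramified outside $S$. They lie in a finite subgroup of $\Br(K)$, which is killed by a finite extension.

(4) For a point $y$ of a fiber, let $\iota_y$ be the reflection $z\mapsto 2y-z$. It does not depend on a choice of origin. Consider the morphism
\[
P\longrightarrow \Pic^0_{P/\cM},\qquad y\longmapsto \iota_y^*L\otimes L^{-1}.
\]
On a geometric fiber it is, up to sign and translation, twice the polarization isogeny of $L$. It is therefore finite, \'etale and surjective. Apply (2) to the preimage of the zero section.

(5) We may assume that all points of $\Omega$ are geometrically isomorphic to one point $x_0\in\Omega$. The stack $\cM$ is Deligne--Mumford, so the residual gerbe $B\Aut(x_0)$ is a closed substack. By (1), $\Omega$ is integral on it. Apply (2) to $\Spec K\to B\Aut(x_0)$.
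\end{proof}

\subsection{The stack of Fano threefolds}

Let $\cF$ be the moduli stack of Fano threefolds over $\Z$. It is algebraic and locally of finite presentation. The classification in positive characteristic by Tanaka and Asai--Tanaka \cite{Tan,AT}, together with that in characteristic $0$, shows that Fano threefolds over all algebraically closed fields form a bounded family. Hence $\cF$ is of finite presentation. It follows that a set of Fano threefolds over $K$ is integral on $\cF_K$ if and only if its members have good reduction outside a common finite set.

The stack $\cF_K$ is smooth. After a finite extension of $K$, its connected components are the 105 families. We may therefore study integral sets one family at a time.

\begin{lem}\label{lem:marking}
There is a finite \'etale cover $\cF'\to\cF_K$ over which the relative Picard sheaf is constant. Moreover, the following hold.
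\begin{enumerate}
\item If $\Omega$ is an integral set of Fano threefolds, then after extension $\Pic(X)=\Pic(X_{\overline K})$ for all $X\in\Omega$.
\item On a connected component of $\cF'$, a class that is nef on one fiber is nef on all fibers. The contractions it defines form a flat family over that component.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^1(\cO_X)=H^2(\cO_X)=0$, the Picard sheaf is a locally constant sheaf of lattices. The base is normal, so a finite \'etale cover trivializes it.

For (1), choose very ample classes generating the lattice on each component. Their complete linear systems are Severi--Brauer schemes over $\cF'$. A class comes from a line bundle on $X$ as soon as its linear system has a rational point. Now use Lemma \ref{lem:integral}(2) and (3).

For (2), the nef cone is locally constant by \cite{Wis}. A nef class is semiample, and a multiple $D$ of it is represented by a line bundle on the universal family. By Kodaira vanishing, the direct images of $\cO(mD)$ for $m\ge0$ are locally free and commute with base change. Their relative $\mathrm{Proj}$ is the required family.
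\end{proof}

\section{Families whose period maps have finite fibers}\label{sec:torelli}

We call the following the \emph{Torelli families}: the prime Fano threefolds of genus $2,3,4,5,7$, the del Pezzo threefolds of degree $1,2,3,4$, and the families 2-2, 2-6, 2-8, 3-1.

\subsection{An infinitesimal Torelli theorem}

We consider pairs $(Y,B)$, with $B$ a smooth divisor on $Y$, of the following kinds.
\begin{enumerate}
\item[(a)] $B\in|-K_Y|$, and $Y$ is $\P^3$, the blow-up of $\P^3$ at a point, $(\P^1)^3$, or a smooth divisor of bidegree $(1,1)$ in $\P^2\times\P^2$.
\item[(b)] $B$ is a sextic in $\P^3$, a quartic section of $Q^3$, or a divisor of bidegree $(2,4)$ in $\P^1\times\P^2$.
\item[(c)] $B$ has bidegree $(2,2)$ in $Y=\P^2\times\P^2$.
\end{enumerate}
In (a) and (b), write $B\sim2L$ and let $X$ be the double cover of $Y$ branched along $B$. In (c), put $X=B$.

\begin{lem}\label{lem:inftorelli}
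Over $\C$, the period map of $H^3(X)$ has injective differential on the first order deformations of $(Y,B)$.
\end{lem}

\begin{proof}
Put $n=\dim Y$ and $E=T_Y(-\log B)$. The first order deformations form $H^1(E)$, and
\[
\Omega_Y^{n-p}(\log B)\simeq {\textstyle\bigwedge^p}E\otimes\cO(K_Y+B).
\]
Under this isomorphism, contraction with a section of $E$ becomes the wedge product. Let $\Sigma$ be the sheaf of differential operators of order at most one on $\cO(B)$. The symbol map and evaluation on an equation of $B$ give exact sequences
\[
0\to\cO_Y\to\Sigma\to T_Y\to0,\qquad 0\to E\to\Sigma\to\cO(B)\to0 .
\]
Let $\varepsilon\in H^1(E(-B))$ be the class of the second sequence. Its image in $H^1(T_Y(-B))$ is zero, because $E\to T_Y$ factors through $\Sigma$.

Put $M=K_Y+3L$ in (a) and (b), and $M=K_Y+2B$ in (c). Then $2M=2K_Y+nB$. The multiplication
\begin{equation}\label{eq:mult}
H^0(M)\otimes H^0(M)\longrightarrow H^0(2M)
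\end{equation}
is surjective. Indeed, $M$ is $-K_Y/2$ in (a), which embeds $Y$ as a projectively normal del Pezzo threefold. In the other cases $M$ is $\cO(5)$, $\cO(3)$, $\cO(1,3)$ and $\cO(1,1)$.

Let $\xi\in H^1(E)$ be in the kernel of the differential. We first show that
\begin{equation}\label{eq:vanish}
\xi\wedge\varepsilon^{n-1}=0\quad\text{in }H^n(-K_Y-nB)=H^0(2M)^\vee .
\end{equation}
Take $s,s'\in H^0(M)$. In (a) and (b), the anti-invariant part of $H^{p,q}(X)$ is $H^q(\Omega^p_Y(\log B)(-L))$. Thus $\varepsilon s\in H^{2,1}(X)$, so $\xi\wedge\varepsilon s=0$, and hence $\xi\wedge\varepsilon^2ss'=0$.

In (c), the class $\xi\wedge\varepsilon s\in H^2(\Omega^2_Y(\log B))$ has zero residue, so it comes from $H^2(\Omega_Y^2)$. Pair it with
\[
\varepsilon^2s'\in H^2({\textstyle\bigwedge^2}E\otimes\cO(K_Y))=H^2(\Omega_Y^2(\log B)(-B)).
\]
The latter class maps to zero in $H^2(\bigwedge^2T_Y\otimes\cO(K_Y))=H^2(\Omega^2_Y)$. Hence the pairing $\xi\wedge\varepsilon^3ss'$ vanishes. In all cases \eqref{eq:vanish} now follows from the surjectivity of \eqref{eq:mult}.

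Up to sign, multiplication by $\varepsilon$ is the connecting map of
\[
0\to{\textstyle\bigwedge^{i+1}}E(-iB)\to{\textstyle\bigwedge^{i+1}}\Sigma(-iB)\to{\textstyle\bigwedge^{i}}E(-(i-1)B)\to0 ,
\]
where the twists are applied after taking exterior powers. So \eqref{eq:vanish} implies $\xi=0$, provided that
\begin{equation}\label{eq:koszul}
H^i\bigl({\textstyle\bigwedge^{i+1}}\Sigma(-iB)\bigr)=0\qquad(1\le i\le n-1).
\end{equation}
This sheaf is an extension of $\Omega_Y^{n-i-1}(N_i)$ by $\Omega_Y^{n-i}(N_i)$, where $N_i=-K_Y-iB$.

In (a) we have $N_1=0$. The group $H^1(\Omega^2_Y)$ vanishes. The connecting map $H^1(\Omega_Y^1)\to H^2(\Omega_Y^2)$ is multiplication by $\pm c_1(B)$, which is injective by the hard Lefschetz theorem. For $i=2$ we have $N_2=K_Y$, and both $H^2(K_Y)$ and $H^2(\Omega_Y^1(K_Y))=H^1(T_Y)^\vee$ vanish.

On $\P^3$ with a sextic, and on $\P^2\times\P^2$, every $N_i$ is ample or anti-ample, so Bott vanishing gives \eqref{eq:koszul}. The same argument applies to $N_2=\cO(-2,-5)$ on $\P^1\times\P^2$. For $N_1=\cO(0,-1)$ we use the K\"unneth formula and the vanishing of $H^0$ and $H^1$ of $\Omega^p_{\P^2}(-1)$ for all $p$.

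On $Q^3$ the twists are $-1$ and $-5$. The only non-zero groups $H^q(\Omega^p_{Q^3}(k))$ with $0<q<3$ and $k\ne0$ are $H^1(\Omega^2(1))$ and $H^2(\Omega^1(-1))$ \cite{Sno}, and neither occurs here.
\end{proof}

\subsection{Finiteness}

\begin{prop}\label{prop:finitefibers}
A Torelli family contains only finitely many isomorphism classes of complex threefolds with a given intermediate Jacobian.
\end{prop}

\begin{proof}
In genus $7$ this is Mukai's Torelli theorem; see \cite[Theorem 1.1]{IKTT}. Each of the other families is a finite union of classes in which the infinitesimal Torelli theorem holds, as we now check.

For the complete intersections of type $(3)$, $(4)$, $(2,2)$, $(2,3)$ and $(2,2,2)$ it is proved in \cite{Fle}. A del Pezzo threefold of degree $1$ is a sextic in $\P(1,1,1,2,3)$. Its Jacobian ring $R$ has socle degree $14$, and the differential is $R_6\to\mathrm{Hom}(R_4,R_{10})$. This is injective by duality, since $R_4\cdot R_4=R_8$. All the remaining members are covered by Lemma \ref{lem:inftorelli}: the double solids of degree $4$ and $6$, the double quadrics of genus $3$, the families 2-2, 2-8 and 3-1, and both kinds of members of 2-6.

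Each class is parametrized by a variety, on which the period map is algebraic by Borel's theorem \cite{Bor}. Stratify a fiber into finitely many smooth connected varieties. The Kodaira--Spencer map vanishes on each stratum, so each stratum contributes a single isomorphism class.
\end{proof}

We use the following consequence of Faltings's theorem \cite{Fal,FW}. The intermediate Jacobian of a Fano threefold $X$ over a subfield $K\subset\C$ descends to a principally polarized abelian variety over $K$, with rational Tate module $H^3(X_{\overline K},\Q_\ell(2))$; see \cite[Section 2]{IKTT}. Hence:

\begin{prop}\label{prop:faltings}
In the situation of Corollary \ref{cor:cohom}, fix an embedding $K\subset\C$. Then $J(X_\C)$ takes only finitely many values. In particular, this holds for an integral set of Fano threefolds over a number field. \qed
\end{prop}

\begin{cor}\label{cor:torellifinite}
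After extension, an integral set in a Torelli family meets finitely many isomorphism classes.
\end{cor}

\begin{proof}
By Propositions \ref{prop:finitefibers} and \ref{prop:faltings} it meets finitely many classes over $\C$, hence over $\overline K$. All members of these families have finite automorphism groups \cite{KPS,CPS}. Apply Lemma \ref{lem:integral}(5).
\end{proof}

\section{Prime Fano threefolds of genus 6 and 8}\label{sec:six}

\subsection{A double cover attached to a threefold of genus 6}

Let $X$ be a prime Fano threefold of genus $6$, that is, a Gushel--Mukai threefold, over a field $k$ of characteristic $0$. We recall its linear data from \cite[Section 2]{DK1}; they exist in families by \cite{DK2}.

The space $W=H^0(-K_X)^\vee$ has dimension $8$. The threefold $X\subset\P(W)$ is cut out by a six-dimensional space of quadratic forms $q(v)$, $v\in V_6$. There are a canonical hyperplane $V_5\subset V_6$ and a linear map $\mu\colon W\to\bigwedge^2V_5$ of rank at least $7$ such that, for a suitable trivialization of $\bigwedge^5V_5$,
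\[
q(v)(w)=v\wedge\mu(w)\wedge\mu(w)\qquad(v\in V_5).
\]
The map $\mu$ induces a morphism $X\to\Gr(2,V_5)$. The pull-back $\cU\subset V_5\otimes\cO_X$ of the tautological bundle has determinant $K_X$. One calls $X$ \emph{ordinary} if $\mu$ is injective.

Let $\lambda$ be a linear form on $V_6$ with kernel $V_5$. Since $q(v)$ has rank at most $6$ for $v\in V_5$, we can write
\[
\det q(v)=\lambda(v)^2f(v)
\]
with $f$ a sextic form. Changing $\lambda$ or the basis of $W$ multiplies $f$ by the square of a scalar. Hence the double cover
\[
D(X)=\{y^2=f(v)\}\longrightarrow\P(V_6)
\]
is canonically attached to $X$ over $k$.

\begin{prop}\label{prop:gm}
For every hyperplane $V_4\subset V_5$, the threefold $X$ is $k$-birational to the restriction of $D(X)$ to $\P(V_4)$. Consequently, two threefolds of genus $6$ with $k$-isomorphic double covers are $k$-birational.
\end{prop}

\begin{proof}
An equation of $V_4$ defines a section $s$ of $\cU^\vee$. It is non-zero, since otherwise $\mu(W)$ would lie in the six-dimensional space $\bigwedge^2V_4$. We also have $H^0(\cU)=0$: a section would be a vector $v\in V_5$ with $\mu(W)\subset v\wedge V_5$. Now $\cU^\vee(K_X)\simeq\cU$, and $-K_X$ is effective and generates $\Pic(X_{\overline k})$. So the zero locus $\Gamma$ of $s$ contains no divisor.

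Consider the Cartier divisor
\[
Z=\{(x,[v]) : v\in\cU_x\cap V_4\}\subset\P_X(\cU).
\]
The projection $Z\to X$ is an isomorphism outside $\Gamma$, and the preimage of $\Gamma$ has dimension at most $2$. Therefore $Z$ is an integral threefold birational to $X$.

For $0\ne v\in V_4$ put $N_v=\mu^{-1}(v\wedge V_5)$. This is the kernel of the map $W\to\bigwedge^2(V_5/v)$, so $\dim N_v\ge2$. The fiber of $Z\to\P(V_4)$ over $[v]$ is $X\cap\P(N_v)$. All quadrics from $V_5$ vanish on $N_v$. The fiber is thus the zero scheme of $q(v_0)|_{N_v}$, where $\lambda(v_0)=1$.

In particular $Z\to\P(V_4)$ is surjective, hence generically finite. Let $v$ now be the generic point. Then $\dim N_v=2$, and the generic fiber is defined by the binary form $b=q(v_0)|_{N_v}$. This fiber is integral, so $b$ is non-degenerate and
\[
k(X)=k(\P(V_4))\bigl(\sqrt{-\det b}\,\bigr).
\]

The form $q(v)$ has kernel $N_v$. On $W/N_v\simeq\bigwedge^2(V_5/v)$ it induces a multiple of the Pl\"ucker form, which is a sum of three hyperbolic planes and has determinant $-1$ modulo squares. Comparing the coefficients of $t^2$ in
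\[
\det\bigl(q(v)+tq(v_0)\bigr)=t^2f(v+tv_0)
\]
gives $f(v)=-\det b$ modulo squares. This proves the first assertion.

For the second, identify the two double covers. The two threefolds determine two hyperplanes in the same $\P^5$. Apply the first assertion to a $\P^3$ contained in both.
\end{proof}

\subsection{Finiteness in genus 6}

Over $\C$ we use the following facts.
\begin{enumerate}
\item[(G1)] To $X$ is attached a Lagrangian subspace $A(X)\subset\bigwedge^3V_6$, and $\{f=0\}$ is its Eisenbud--Popescu--Walter sextic. This sextic has finite stabilizer in $\PGL(V_6)$. The ordinary threefolds whose Lagrangian is projectively equivalent to $A(X)$ form a two-dimensional algebraic family in moduli \cite[Section 3 and Appendix B]{DK1}.
\item[(G2)] The intermediate Jacobian $J(X)$ depends only on $A(X)$ \cite[Section 6]{DK3}.
\item[(G3)] If $X$ is ordinary, the differential of the period map has two-dimensional kernel \cite[Section 5]{DIM}.
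\end{enumerate}

\begin{prop}\label{prop:sixfinite}
\begin{enumerate}
\item The complex threefolds of genus $6$ with a given intermediate Jacobian give finitely many double covers $D(X)$ up to isomorphism.
\item After extension, an integral set of threefolds of genus $6$ meets finitely many birational classes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (G3), the ordinary threefolds with the given intermediate Jacobian form an algebraic set of dimension at most $2$ in moduli. By (G1) and (G2), each class of Lagrangians that occurs contributes a constructible subset of dimension $2$. Different classes give disjoint subsets, so there are finitely many classes. Over $\C$ the Lagrangian determines $D(X)$.

(2) Let $G$ be the quotient of $\GL_6\times\G_m$ by the subgroup $\{(t,t^3)\}$. It acts on sextic forms by $(g,c)\cdot f=c^2f\circ g^{-1}$. Let $U$ be the open set of forms with finite stabilizer. By (G1), $X\mapsto D(X)$ is a morphism from the stack of threefolds of genus $6$ to $[U/G]$.

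The image of our set is integral. By (1) and Proposition \ref{prop:faltings} it meets finitely many geometric isomorphism classes. By Lemma \ref{lem:integral}(5) it meets finitely many isomorphism classes after extension. Proposition \ref{prop:gm} concludes the proof.
\end{proof}

\subsection{Genus 8}\label{subsec:eight}

By Mukai's theorem \cite{Muk,BKM}, a threefold of genus $8$ over an algebraically closed field of characteristic $0$ is a linear section of $\Gr(2,6)$. A threefold of genus $10$ is a linear section of the adjoint variety of $G_2$. Every isomorphism between two such sections is induced by a unique element of $\PGL_6$, respectively $G_2$.

Thus the quotient stack of the space of smooth linear sections maps to the corresponding family in $\cF_K$ by an equivalence on geometric points. Both stacks are smooth and irreducible, so this map is an isomorphism by Zariski's main theorem.

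For $X=\Gr(2,V)\cap\P(\Lambda^\perp)$, with $\Lambda\subset\bigwedge^2V^\vee$ of dimension $5$, let $Y\subset\P(\Lambda)$ be the locus of degenerate forms. It is a smooth cubic threefold. Both $X$ and $Y$ parametrize lines in $\P(V)$, namely the tautological lines and the kernels of the forms. The two $\P^1$-bundles map birationally onto one quartic hypersurface \cite[Section 2]{Ku04}. A general hyperplane section of this quartic is birational to both $X$ and $Y$. Such a hyperplane can be chosen over any field of characteristic $0$ over which $V$ and $\Lambda$ are defined.

\begin{prop}\label{prop:eight}
After extension, an integral set of threefolds of genus $8$ meets finitely many birational classes.
\end{prop}

\begin{proof}
The quotient stack carries a Severi--Brauer scheme with fibers $\P(V)$ and a family of cubic threefolds $Y$. By Lemma \ref{lem:integral}(3), after extension all the spaces $V$ and $\Lambda$ are defined over $K$. Each $X$ is then $K$-birational to its cubic. The cubics form an integral set, so Corollary \ref{cor:torellifinite} applies.
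\end{proof}

\section{Rationality over a fixed number field}\label{sec:rational}

In this section we show that an integral set in any of the remaining primitive families consists, after extension, of $K$-rational varieties.

\subsection{Picard rank at least two}

\begin{prop}\label{prop:bundles}
After extension, all members of an integral set in one of the families 2-24, 2-32, 2-34, 2-35, 2-36, 3-27, 3-31 are rational.
\end{prop}

\begin{proof}
Geometrically these threefolds are projectivized rank two bundles over $\P^2$ or $\P^1\times\P^1$. By Lemma \ref{lem:marking}(1), after extension every divisor class comes from a line bundle over $K$. The projection to $\P^2$ or $\P^1\times\P^1$ is then defined over $K$, and there is a line bundle of degree one on its fibers.
\end{proof}

\begin{prop}\label{prop:quadrics}
After extension, all members of an integral set in the family 2-18 or 3-2 are rational.
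\end{prop}

\begin{proof}
We first exhibit a birational morphism $X\to X'$ onto a smooth threefold fibered in quadric surfaces over $\P^1$. A member of 2-18 is a double cover of $\P^1\times\P^2$ branched in bidegree $(2,2)$, and we take $X'=X$. A member of 3-2 is given, in a $\P^2$-bundle over $\P^1_s\times\P^1_t$, by an equation
\[
a(s,t)x^2+\bigl(b(s,t)y+c(s,t)z\bigr)x+e(y,z;t)=0 .
\]
Here $a$ has bidegree $(2,3)$, the forms $b,c$ have bidegree $(1,2)$, and $e$ is irreducible, quadratic in $y,z$ and linear in $t$ \cite{MM81}. The substitution $(u_0,u_1)=(xs_0,xs_1)$ presents $X$ as the blow-up of a smooth quadric fibration $X'\to\P^1_t$ along the curve $u_0=u_1=e=0$.

These morphisms are defined by nef classes. By Lemma \ref{lem:marking} they exist in families over $\cF'$. After extension, our set lifts to $\cF'$ and the base of each fibration is $\P^1_K$.

Since $X'$ is smooth, the discriminant of the fibration is reduced. It has degree $6$ for 2-18 and $8$ for 3-2. The lines in the fibers form a smooth conic fibration $F\to C$, where $C\to\P^1$ is the double cover branched along the discriminant. The curves $C$ have genus $2$ or $3$ and form an integral set. By Faltings's theorem they are finite in number, so we may assume that they are all equal.

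Enlarge $S$ so that it contains the places above $2$, the whole construction spreads out, and $C$ has a smooth proper model $\mathcal C$ over $\cO_{K,S}$. For $v\notin S$, each conic fibration extends to a smooth one over a smooth proper model of $C$ over $\cO_v$. Such a model is unique, so it is $\mathcal C_{\cO_v}$. By purity, the Brauer class of $F\to C$ lies in $\Br(\mathcal C)[2]$. This group is finite, being a quotient of $H^2(\mathcal C,\mu_2)$. By Tsen's theorem, a finite extension of $K$ kills its image in $\Br(C)$.

After this extension, the generic fiber of $X'\to\P^1$ contains a line defined over $K(C)$. The conjugate line lies in the other ruling, and the two lines meet in a $K(t)$-point. The quadric is therefore rational over $K(t)$.
\end{proof}

\subsection{Picard rank one}

Let $F_d(X)$ be the Hilbert scheme of subschemes of $X$ with Hilbert polynomial $dm+1$ with respect to the ample generator of the geometric Picard group. Over an algebraically closed field of characteristic $0$, the following are known \cite{KPS,KP}; see also \cite{Ku22}.
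\[
\begin{array}{c|cccc}
X & Q^3 & \text{genus }12 & \text{genus }10 & \text{genus }9\\ \hline
d & 1 & 3 & 2 & 3\\
F_d(X) & \P^3 & \P^3 & \text{abelian surface} & \text{abelian threefold}
\end{array}
\]

\begin{thm}[Kuznetsov--Prokhorov {\cite[Theorem 1.1]{KP}}]\label{thm:kp}
Let $k$ be a field of characteristic $0$. A quintic del Pezzo threefold over $k$ is rational. A threefold of genus $12$ is rational if it has a $k$-point. A threefold of genus $10$ or $9$ is rational if both $X$ and $F_d(X)$ have $k$-points, with $d$ as in the table.
\end{thm}

\begin{lem}\label{lem:curves}
Let $\Omega$ be an integral set in one of the four families of the table. After extension, $F_d(X)(K)\neq\emptyset$ for all $X\in\Omega$. If $d$ is odd, then also $X(K)\ne\emptyset$.
\end{lem}

\begin{proof}
Let $I$ be the ideal sheaf of a geometric point $[C]$ of $F_d(X)$. The tangent space at $[C]$ is $\Ext^1(I,I)$, and obstructions to deforming $I$ along with $X$ lie in $\Ext^2(I,I)$. Since $\Ext^3(I,I)=0$ by Serre duality, Riemann--Roch gives
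\[
\dim\Ext^1(I,I)-\dim\Ext^2(I,I)=-K_X\cdot C .
\]
By the table, $F_d(X)$ is smooth of dimension $-K_X\cdot C$. So $\Ext^2(I,I)=0$, and the relative Hilbert scheme is smooth and projective over the stack. The first assertion follows from Lemma \ref{lem:integral}(3) and (4).

A line defined over $K$ has rational points. Let $d=3$ and $[C]\in F_3(X)(K)$. The threefold $X$ is an intersection of quadrics and contains no plane, so it contains no plane cubic. If $C$ has a geometrically irreducible component of odd degree, that component is a line or a twisted cubic, and has a rational point.

Otherwise the support of $C$ consists of three conjugate lines. Their union has Euler characteristic at most $\chi(\cO_C)=1$, so it is connected. By Galois symmetry any two of the lines meet. They are not coplanar, so they pass through a common point, which is rational.
\end{proof}

In genus $10$ we still need a rational point. We obtain it from a hyperplane section of the adjoint variety containing $X$.

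\begin{lem}\label{lem:ten}
After extension, every member of an integral set of threefolds of genus $10$ has a rational point.
\end{lem}

\begin{proof}
Let $\Sigma\subset\P^{13}$ be the adjoint variety of $G_2$. Its lines $L_v$ are parametrized by the points $v$ of a five-dimensional quadric. The universal line is the projectivization of a rank two bundle on the quadric, the Cayley bundle. For a hyperplane $H$, the scheme
\[
Z_H=\{v : L_v\subset H\}
\]
is the zero locus of a section $s_H$ of a twist of that bundle with determinant $\cO(3)$. For general $H$ it is the flag threefold, which is the member of the family 2-32 \cite{Ott}.

Suppose that $\Sigma\cap H$ is smooth. The universal line is smooth over $\Sigma$, so the preimage of $H$ in it is a smooth divisor. This forces $ds_H$ to have rank two along $Z_H$. Hence the $Z_H$ form a smooth family over the connected space of such hyperplanes. By adjunction $-K_{Z_H}=\cO(2)$, so they all belong to 2-32.

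By Subsection \ref{subsec:eight}, a threefold $X$ of genus $10$ is the base locus of a pencil of hyperplane sections of a twisted form of $\Sigma$, and this description holds in families. The pencil meets the dual sextic hypersurface of $\Sigma$ in six distinct points; they are the branch points of the genus $2$ curve attached to $X$ \cite[Section 6.4]{Ku06}, \cite[Appendix B]{KPS}.

Ordering these points gives a finite \'etale cover of the stack and a morphism from this cover to $M_{0,6}$. After extension, our set lifts to an integral set on the cover. Its image in $M_{0,6}$ is finite, because the $S$-unit equation has finitely many solutions. So we may assume that the set lies in one fiber $\Phi$. This fiber is a closed substack, and the set is integral on it by Lemma \ref{lem:integral}(1).

Over $\Phi$ the pencil is identified with a fixed $\P^1$ with six fixed points. Choose a seventh rational point. It gives a smooth member $H$ of every pencil, and thus a morphism $X\mapsto Z_H$ from $\Phi$ to the family 2-32. The $Z_H$ form an integral set. By Proposition \ref{prop:bundles}, after extension each of them has a rational point $v$. The line $L_v$ lies in $\Sigma\cap H$, and it meets a second hyperplane of the pencil in a rational point. This point lies on $X$.
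\end{proof}

\begin{prop}\label{prop:rankone}
After extension, all members of an integral set of forms of $\P^3$ or $Q^3$, of quintic del Pezzo threefolds, or of threefolds of genus $9$, $10$ or $12$ are rational.
\end{prop}

\begin{proof}
For $\P^3$ use Lemma \ref{lem:integral}(3). A form of $Q^3$ with a rational point is a rational quadric, so Lemma \ref{lem:curves} settles this case. The others follow from Theorem \ref{thm:kp} and Lemmas \ref{lem:curves} and \ref{lem:ten}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that an integral set $\Omega$ of Fano threefolds meets finitely many birational classes after extension. We may assume that $\Omega$ lies in one family, and we argue by induction on the geometric Picard rank.

Every primitive family is covered by Corollary \ref{cor:torellifinite} or by one of Propositions \ref{prop:sixfinite}, \ref{prop:eight}, \ref{prop:bundles}, \ref{prop:quadrics} and \ref{prop:rankone}.

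Suppose that the family is not primitive. After extension, $\Omega$ lifts to an integral set on $\cF'$, and we may assume that the lift lies in one connected component. Choose a nef class which blows down one geometric fiber to a Fano threefold along a smooth curve. The type of an extremal contraction and the ampleness of the anti-canonical class of its target are constant in a connected family of Fano threefolds \cite{MM83,Wis}. By Lemma \ref{lem:marking}(2), blowing down therefore defines a morphism from this component to $\cF_K$.

The image of $\Omega$ is an integral set of smaller Picard rank, and each member of $\Omega$ is birational to its image. The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Choose one representative of each of the finitely many $K'$-birational classes. Enlarge $K'$ until the assertions hold for these representatives. They are birational properties of smooth projective varieties; for the existence of a point this is the Lang--Nishimura lemma.
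\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Blow $X$ down to a primitive Fano threefold $Y$. Then $J(Y)$ is a principally polarized factor of $J(X)$. The decomposition of $J$ into indecomposable factors is unique \cite{CG}, so there are finitely many possibilities for $J(Y)$. We may thus assume that $X$ is primitive.

The families of Section \ref{sec:rational} consist of rational varieties. The Torelli families are covered by Proposition \ref{prop:finitefibers}, and genus $6$ by Propositions \ref{prop:gm} and \ref{prop:sixfinite}(1).

In genus $8$, the threefold $X$ is birational to a smooth cubic $Y$. By \cite{CG}, $J(Y)$ is indecomposable and is not the Jacobian of a curve. It is therefore a factor of $J(X)$. Both have dimension $5$, so $J(X)\simeq J(Y)$. Proposition \ref{prop:finitefibers}, applied to cubics, finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cohom}]
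Combine Proposition \ref{prop:faltings} with Theorem \ref{thm:torelli}. Varieties over $\overline K$ that become birational over $\C$ are already birational over $\overline K$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\noindent{\bf The field extension.}
We have not proved that one can take $K'=K$ in Theorem \ref{thm:main}. Our argument uses the extension to split Picard groups, Brauer classes and torsors. For instance, a threefold of genus $9$ with $F_3(X)(K)=\emptyset$ is not $K$-rational \cite{KP}, and our method does not compare two such threefolds over $K$.

\medskip
\noindent{\bf Higher dimensions.}
The results here are confined to dimension three, where the middle cohomology of a Fano variety comes from an abelian variety. They do not advance the Shafarevich conjecture for hypersurfaces of higher Hodge level \cite{JL17}. The sixfolds of genus $7$ for which finiteness fails in \cite{IKTT} are geometrically rational, so that counterexample is consistent with a birational finiteness statement in higher dimensions.

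\end{document}
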